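\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title[Partial conservation of seniority]{On the uniqueness of \\ partial seniority conservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four identical fermions of spin $j=9/2$ have two states, of total spins $4$ and $6$, which are eigenstates of every rotationally invariant two-body interaction although these spins occur with multiplicity three. We prove that this partial conservation of seniority does not recur for four fermions in any higher shell: for $j\ge 11/2$, the interactions act irreducibly on every multiplicity space of even total spin. For $N$ fermions and $j\ge 16N^4$, we show that a common eigenstate exists only when its spin has multiplicity one.
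\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The states of $N$ identical fermions of spin $j$ form the $N$-th exterior power of the space of binary forms of order $2j$. A rotationally invariant force between pairs of particles acts on each multiplicity space of this representation. Outside the smallest shells, one expects that no proper subspace is preserved by all such forces. There is a well-known exception in the nuclear shell model, for $N=4$ and $j=9/2$. This paper is concerned with the question of whether there are others.

We first set up the problem in the language of $SL_2$-representations; the results are stated in \S\ref{summary}. Two recoupling calculations are quoted where they are needed, and carried out in \S\ref{remaining}. For background, see \cite{CS,Edmonds} on angular momentum, \cite{GY} on binary forms, and \cite{QiReview,VH2} on seniority.

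\subsection{Representations of $SL_2$}
The base field is $\C$. Let $e,f,h$ span $\mathfrak{sl}_2$, with $[h,e]=e$, $[h,f]=-f$ and $[e,f]=2h$. All representations carry Hermitian forms for which $e^*=f$. The irreducible representation of spin $q$ has dimension $2q+1$, and is denoted by $W_q$.

Fix an odd positive integer $n=2j$, and write
\[ V=W_j,\qquad \nu=(n+1)^2. \]
If $v_0\in V$ is a lowest weight vector, then the $v_i=e^iv_0$ $(0\le i\le n)$ form a basis. We have $V\otimes V=W_0\oplus W_1\oplus\dots\oplus W_n$, and $\wedge^2V$ is the sum of the terms of even spin. On $V^{\otimes N}$, let $e_a,f_a,h_a$ denote the operators acting on the $a$-th factor, and $P_L^{ab}$ the projection onto $W_L$ in the factors $a,b$.

\subsection{Interactions}
An \emph{interaction} is a linear combination of the operators
\[ H_L=\sum_{a<b}P_L^{ab}\qquad (L=0,2,\dots,n-1) \]
on $\wedge^NV$. Let $M(N,J)\subseteq\wedge^NV$ be the space of lowest weight vectors of weight $-J$. A subspace is \emph{stable} if every interaction preserves it, and $M(N,J)$ is \emph{irreducible} if it has no nonzero proper stable subspace. The orthogonal complement of a stable subspace is stable. A state which spans a stable line is called \emph{solvable} (see \cite{Talmi,VH2}).

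\subsection{}
Let $\Omega$ span $W_0\subseteq\wedge^2V$. A state has \emph{seniority} $v$ if it is of the form $\Omega^k\wedge\phi$, where $\phi\in\wedge^vV$ and $H_0\phi=0$. For $j\le 7/2$ every interaction preserves seniority. For $j\ge9/2$ a general one does not.

Now let $j=9/2$. The spaces $M(4,4)$ and $M(4,6)$ are three-dimensional. Escuderos and Zamick \cite{EZ} found that each of them contains a solvable state of seniority four. Exact verifications were given in \cite{VH1,ZV,QXL}. Neerg{\aa}rd \cite{N1} related these states to $M(4,0)$, and has recently given an account of their origin \cite{N2}.

Van Isacker and Heinze \cite{VH1}, \cite[\S4.2]{VH2} call this phenomenon \emph{partial conservation of seniority}, and formulate the problem of finding all its instances for four particles. Here $J$ is even and at most $2j-1$, since otherwise every state has seniority four. They note that their equations are difficult to solve for general $j$ and $J$, and report that a search produced no further fermionic example. Qi \cite{Qi} likewise found none for $j\le 15/2$. To our knowledge, the evidence for uniqueness has consisted of such computations in finitely many shells (cf.~\cite{QiReview}).

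\subsection{A summary of results}\label{summary}
Our first theorem solves the problem of Van Isacker and Heinze for fermions.

\begin{Theorem}\label{thm.four}
Let $j\ge9/2$, and assume that $J$ is even or $J\ge 2j$. Then $M(4,J)$ is irreducible, except when $j=9/2$ and $J\in\{4,6\}$.
\end{Theorem}

The proof sorts the components of a state by the spin $L$ of its first two particles. We show that if these components vanish on a stable subspace for $L=0$ and $2$, then they vanish for all $L$. The passage from $L=0$ to $L=2$ is the only step at which an exception can arise.

For an arbitrary number of particles, let
\[ m=N-2,\qquad J_0=\tfrac12\,m\,(n+1-m). \]
Thus $J_0$ is the largest spin in $\wedge^mV$.

\begin{Theorem}\label{thm.large}
Let $N\ge4$ and $j\ge16N^4$.
\begin{enumerate}
\item If $J>J_0$, then $M(N,J)$ is irreducible.
\item If $J\le J_0$, then every nonzero stable subspace of $M(N,J)$ has dimension greater than $j/(16N^4)$.
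\end{enumerate}
In particular, $M(N,J)$ contains a solvable state only if it is one-dimensional.
\end{Theorem}

We do not decide whether there are exceptional solvable states for $N\ge5$ and $j<16N^4$. However, one source of them can be excluded for all $N$ at once. Call an interaction \emph{central} if it commutes with every interaction, for every $N$. The combinations $\sum(\alpha+\beta L(L+1))H_L$ are scalars on each $M(N,J)$; these will be called trivial.

\begin{Theorem}\label{thm.central}
If $j\ge11/2$, then every central interaction is trivial. If $j=9/2$, then $Z=18H_0+693H_2+143H_4$ is central.
\end{Theorem}

The operator $Z$ is included to show that the bound is sharp. In view of \cite{N1,N2}, we claim no priority for statements which concern the shell $j=9/2$ alone.

\section{Rows and sources}

\subsection{}
Fix $N\ge3$ and $J$, and write $M=M(N,J)$. For $L=0,2,\dots,n-1$, let $T_L$ be the space of lowest weight vectors of weight $-J$ in $W_L\otimes\wedge^mV\subseteq V^{\otimes N}$. We call it the $L$-th \emph{row}. Then $M\subseteq T=\bigoplus T_L$. Write $\psi_L=P_L^{12}\psi$ for the components of $\psi\in T$, and similarly $M'_L=P_L^{12}M'$ for a subspace $M'$.

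\begin{Lemma}\label{lem.orth}
If $M'$ and $M''$ are orthogonal stable subspaces of $M$, then $M'_L\perp M''_L$ for every $L$.
\end{Lemma}
\begin{proof}
By antisymmetry, $\langle H_L\psi,\psi'\rangle=\binom N2\langle\psi_L,\psi'_L\rangle$ for $\psi,\psi'\in M$.
\end{proof}

\subsection{}
Let $U$ be any representation, and $w_L\in W_L$ a unit lowest weight vector. A vector $t=\sum_i e^iw_L\otimes u_i$ in $W_L\otimes U$ is killed by $f$ exactly when
\begin{equation}\label{source}
fu_i=-(i+1)(2L-i)\,u_{i+1}\qquad(0\le i\le 2L).
\end{equation}
It is then determined by $u_0$, which we call its \emph{source}, as in the theory of covariants. If $t$ has weight $-J$, the possible sources form the space
\[ S_L(U)=\{\text{vectors of weight $L-J$ with no component of spin $>L+J$}\}. \]
We identify $T_L$ with $S_L(\wedge^mV)$ as a vector space. Orthogonality will always refer to $T_L$.

\subsection{}
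Define operators on $\wedge^mV$ by
\[ p_l=\sum_a e_a^l,\qquad D_l=\sum_a e_a^l\,(2h_a+l). \]
The $p_l$ commute, and
\begin{equation}\label{comm}
[f,p_{l+1}]=-(l+1)D_l,\qquad [D_l,p_k]=2k\,p_{k+l}.
\end{equation}
The next proposition describes the extreme blocks of the multipole interactions. It is proved in \S\ref{proof.raise}.

\begin{Proposition}\label{prop.raise}
There are self-adjoint operators $X_2,\dots,X_n$ on $T$, which restrict to interactions on $M$, with the following properties. For even $l$, both $X_l$ and $X_{l+1}$ carry $T_K$ into the sum of the $T_L$ with $|L-K|\le l$. If $K+l\le n-1$, then their blocks $T_K\to T_{K+l}$ are respectively
\begin{equation}\label{raise}
\alpha\,p_l\qquad\text{and}\qquad \alpha\,\alpha'\,(KD_l+p_{l+1}f),
\end{equation}
where $\alpha,\alpha'$ are nonzero real numbers, and $\alpha'$ is independent of $K$.
\end{Proposition}

\begin{Lemma}\label{lem.cont}
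Let $M'$ be stable, and $l$ even with $2\le l\le L$. If $M'_K=0$ whenever $L-2l\le K<L$, then $M'_L$ is orthogonal to the images of $T_{L-l}$ under the maps \eqref{raise}.
\end{Lemma}
\begin{proof}
Let $X$ be $X_l$ or $X_{l+1}$. For $\psi\in M'$ and $t\in T_{L-l}$, we have $0=\langle X\psi,t\rangle=\langle\psi,Xt\rangle=\langle\psi_L,(Xt)_L\rangle$.
\end{proof}

Let $R_L\subseteq T_L$ be the sum of these images over all $l$. If $R_L=T_L$, then the vanishing of all rows of $M'$ below $L$ forces $M'_L=0$.

For instance, let $N=3$. Every row has dimension at most one, and $p_2$ maps each nonzero row onto the next. Given an orthogonal stable decomposition of $M$, Lemma~\ref{lem.orth} shows that one summand vanishes in the first nonzero row, and hence in all rows. Thus $M(3,J)$ is always irreducible.

\subsection{}
On $V\otimes V$, let $E=e\otimes1+1\otimes e$ and $F=e\otimes1-1\otimes e$. For suitable unit vectors $|q,\mu\rangle\in W_q$ of weight $\mu$, we have the standard formulae (see \cite[Ch.~III]{CS})
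\begin{equation}\label{EF}
\begin{aligned}
E|q,\mu\rangle&=\sqrt{(q-\mu)(q+\mu+1)}\;|q,\mu+1\rangle,\\
F|q,\mu\rangle&=\sqrt{\gamma_{q+1}(q+\mu+1)(q+\mu+2)}\;|q+1,\mu+1\rangle\\
&\quad-\sqrt{\gamma_q\,(q-\mu)(q-\mu-1)}\;|q-1,\mu+1\rangle,
\end{aligned}
\end{equation}
where $\gamma_q=(\nu-q^2)/(4q^2-1)$.

\section{Four particles}\label{sec.four}

In this section $N=4$, $n\ge9$, and $J$ is even with $0\le J\le n-1$. The case $J\ge n$ of Theorem~\ref{thm.four} is contained in Proposition~\ref{prop.top} below.

\subsection{}
Fix an even $K$ with $0\le K\le n-3$. The row $T_K$ has a basis of sources $\chi_q\in W_q$, where $q$ is even and
\begin{equation}\label{range}
|J-K|\le q\le\min(J+K,n-1).
\end{equation}
Since $p_2=\frac12(E^2+F^2)$, formula \eqref{EF} gives
\begin{equation}\label{first}
p_2\chi_q=y_q^-+\lambda_qE^2\chi_q+y_q^+,\qquad
\lambda_q=\frac{3q(q+1)-2-\nu}{(2q-1)(2q+3)},
\end{equation}
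with $y_q^\pm\in W_{q\pm2}$. Here $y_q^+=0$ if and only if $q=n-1$. When $K\le J-2$, the vectors $E^2\chi_q$ and $y_q^-$ are nonzero. If moreover $q,q+2$ both satisfy \eqref{range}, then
\begin{equation}\label{beta}
y_q^+=\beta E^2\chi_{q+2},\qquad y_{q+2}^-=\beta'E^2\chi_q,\qquad
\beta\beta'=\tfrac14\gamma_{q+1}\gamma_{q+2}.
\end{equation}

Next, $p_3=\frac32E\tilde p$, where $\tilde p=p_2-\frac13E^2$. By \eqref{comm},
\[ -2(KD_2+p_3f)=K\,fE\,\tilde p-(K+3)\,\tilde p\,Ef. \]
The operators $fE$ and $Ef$ multiply $|q,\mu\rangle$ by $q(q+1)-\mu(\mu\pm1)$. Therefore
\begin{equation}\label{second}
\begin{aligned}
-2(KD_2+p_3f)\chi_q={}&3\rho_q\,p_2\chi_q-\rho_qE^2\chi_q\\
&+K(4q+6)\,y_q^+-K(4q-2)\,y_q^-,
\end{aligned}
\end{equation}
where $\rho_q=J(J+1)-q(q+1)-K(K+3)$.

\begin{Lemma}\label{lem.step}
We have $R_{K+2}=T_{K+2}$, unless $K=0$ and $J>0$.
\end{Lemma}
\begin{proof}
If $K\ge J$, then the $y_q^+$ span $T_{K+2}$, and $p_2$ is surjective by triangularity. So assume $2\le K\le J-2$. Suppose that a nonzero linear form $\varphi$ on $T_{K+2}$ kills all the vectors \eqref{first} and \eqref{second}. Writing $u_q=\varphi(E^2\chi_q)$, we get $\varphi(y_q^\pm)=\phi_q^\pm u_q$, where
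\[ \phi_q^+=\frac{\rho_q/K-(4q-2)\lambda_q}{8q+4},\qquad
\phi_q^-=-\frac{\rho_q/K+(4q+6)\lambda_q}{8q+4}. \]
If one $u_q$ vanishes, then so do its neighbours by \eqref{beta}. The vectors $E^2\chi_q,y_q^\pm$ span $T_{K+2}$, so this would give $\varphi=0$. Hence all the $u_q$ are nonzero.

If $q=n-1$ lies in the range \eqref{range}, then $\phi^+_{n-1}=0$. This says that $\rho_{n-1}=2K(n-3)$, which is impossible since $\rho_{n-1}<0$.

Otherwise the range includes $J-2,J,J+2$, and \eqref{beta} gives
\[ \phi_q^+\,\phi_{q+2}^-=\tfrac14\gamma_{q+1}\gamma_{q+2}\qquad\text{for } q=J-2,\,J. \]
Put $t=(q+\frac32)^2$, $y=\nu-t-\frac14$ and $\xi=(J+\frac12)^2-1-K(K-3)$. After multiplication by $4(2q+1)(2q+3)^2(2q+5)$, this condition reads
\[ \Big(y-\frac{2(K-1)\,t}{K}\Big)^2-\frac{t\,(\xi-t)^2}{K^2}=y^2-t, \]
that is,
\[ (\xi-t)^2=K^2+4(K-1)^2\,t-4K(K-1)(\nu-t-\tfrac14). \]
The roots of this quadratic in $t$ have sum $2(J+\frac12)^2+2+6K(K-1)$. But they must be $(J-\frac12)^2$ and $(J+\frac32)^2$, whose sum is $2(J+\frac12)^2+2$. This contradicts $K\ge2$.
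\end{proof}

\subsection{}
The invariant symmetric bilinear form on $\wedge^2V$ identifies $\wedge^2V\otimes\wedge^2V$ with $\End(\wedge^2V)$. The exchange of the two factors becomes transposition, and $P_L^{12}$ becomes left multiplication by the projection $P_L$ onto $W_L$. Elements of $\wedge^4V$ are symmetric. In particular, an element of $M(4,0)$ can be written as $\Theta=\sum\Theta_LP_L$. For instance, $\Omega\wedge\Omega$ is a nonzero multiple of
\begin{equation}\label{OO}
1-\tfrac{n+1}{2}\,P_0.
\end{equation}
It is known that $\dim M(4,0)=\lfloor(n+3)/6\rfloor$ (cf.~\cite[\S3.3]{VH2}). Indeed, by Hermite reciprocity this is the number of independent invariants of degree $n-3$ of a binary quartic.

\begin{Lemma}\label{lem.theta}
If $s\le\dim M(4,0)$, then any $s$ consecutive coordinates $\Theta_L$ can be prescribed arbitrarily.
\end{Lemma}
\begin{proof}
Take $J=0$, so that each of the $(n+1)/2$ rows is a line. Formula \eqref{second} reduces to $KD_2+p_3f=K(K+3)\,p_2$ on $T_K$. Thus $X_2$ and $X_3$ are tridiagonal, the entries of $X_2$ joining adjacent rows are nonzero, and the ratio of the corresponding entries of $X_3$ and $X_2$ is different for each $K$.

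If the assertion fails, then some nonzero $x\in T$ orthogonal to $M$ is supported on $s$ consecutive rows. Let $a\le b$ be its extreme rows. The vectors $X_2^ix$ $(1\le i\le a/2)$ have lowest rows $a-2,\dots,0$. Choose $X=X_3-\kappa X_2$ so that its entry joining the rows $a-2$ and $a$ vanishes. (Take $X=X_2$ if $a=0$.) Then $x,Xx,X^2x,\dots$ are supported on rows $\ge a$, and their highest rows run through $b,b+2,\dots,n-1$. We have found $\frac12(a+n+1-b)$ independent vectors orthogonal to $M$. Hence $\dim M\le\frac12(b-a)<s$, a contradiction.
\end{proof}

\subsection{}\label{row.two}
Now let $J\ge2$, and let $M'$ be a stable subspace with $M'_0=0$. The operator $Q=f^J\otimes1+1\otimes f^J$ on $\wedge^2V$ is symmetric, because $J$ is even. Define
\[ g=P_2Q=\sum_q g_q,\qquad g_q=P_2QP_q. \]
These are vectors in $T_2$, and $q$ runs over those of $J-2,J,J+2$ which are less than $n$. The next proof applies one-body operators to $M(4,0)$; the resulting states were considered for $j=9/2$ in \cite{N1}.

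\begin{Lemma}\label{lem.g}
The space $M'_2$ is orthogonal to $g$, and to $\sum_q\Theta_qg_q$ for every $\Theta\in M(4,0)$.
\end{Lemma}
\begin{proof}
Let $M''$ be the orthogonal complement of $M'$ in $M$. The operator $\sum_af_a^J$ sends $\Theta$ to $Q\Theta+\Theta Q\in M$. Applied to \eqref{OO}, it gives
\[ \Psi=2Q-\tfrac{n+1}2\,(QP_0+P_0Q). \]
This is a multiple of $\Omega\wedge Q\Omega$, the antisymmetrisation of an element of $T_0$. Hence $\Psi\in M''$, and $P_L\Psi\perp M'$ for all $L$ by Lemma~\ref{lem.orth}. The vector $P_0Q\in T_0$ is orthogonal to $M'$, and so is its transpose. It follows that each $P_LQ$ is orthogonal to $M'$, and so is each $QP_L$. Therefore $Q\Theta+\Theta Q\in M''$ for all $\Theta$. Its component in $T_2$ is $\sum\Theta_qg_q+\Theta_2g$, and we apply Lemma~\ref{lem.orth} again.
\end{proof}

\subsection{}
We need one more operator on $T_2$, which comes from the action of $H_2$. Let
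\[ \eta=3J(J+1)-2-\nu,\qquad \omega=\tfrac1{60}(n+1)(\nu-1)(\nu-4), \]
and, when $\eta\ne0$,
\begin{align*}
a_+&=\frac{4J(J+3)}{2J+3}\,\eta,\qquad d_+=2(2J+3)(2J^2+6J+8-\nu),\\
b_+&=\frac{6(J+2)(J+3)(2J-1)\,(\nu-(J+1)^2)(\nu-(J+2)^2)}{(2J+1)(2J+3)\,\eta}.
\end{align*}
Define $a_-,b_-,d_-$ by substituting $-J-1$ for $J$, and then subtracting $\omega$ from $d_-$ if $J=4$.

\begin{Proposition}\label{prop.B}
The vector $g_{J-2}$ is nonzero, and so is $g_{J+2}$ if $J\le n-3$. There is a self-adjoint operator $B$ on $T_2$ which preserves $M'_2$ and has the following properties.
\begin{enumerate}
\item It is tridiagonal with respect to $q$. The entry joining $J-2$ and $J$ is nonzero if $J\ge4$, and the entry joining $J$ and $J+2$ is nonzero if $J\le n-3$.
\item If $4\le J\le n-3$ and $\eta\ne0$, then $g_{J-2},g_J,g_{J+2}$ is a basis of $T_2$, in which
\[ B=\begin{pmatrix} d_--a_-&a_-&0\\ b_-&-b_--b_+&b_+\\ 0&a_+&d_+-a_+\end{pmatrix}. \]
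\end{enumerate}
\end{Proposition}
\begin{proof} See \S\ref{proof.B}. \end{proof}

\subsection{Proof of Theorem~\ref{thm.four}}
Let $M=M'\oplus M''$ be an orthogonal stable decomposition. Since $\dim T_0=1$, we may assume $M'_0=0$ by Lemma~\ref{lem.orth}. We will show that $M'=0$. By Lemmas~\ref{lem.cont} and~\ref{lem.step}, this holds if $J=0$, and for $J\ge2$ it suffices to prove that $M'_2=0$. Let $Y$ be the orthogonal complement of $M'_2$ in $T_2$. It is preserved by $B$.

If $J=2$, then $g_0\in Y$, since its transpose lies in $T_0$. As $\dim M(4,0)\ge2$, Lemmas~\ref{lem.theta} and~\ref{lem.g} give $g_4\in Y$. Applying $B$, we get $Y=T_2$.

Let $J\ge4$. If $n\ge15$ or $J=n-1$, then $\dim T_2\le\dim M(4,0)$. The same lemmas give $g_{J-2}\in Y$, and hence $Y=T_2$ by Proposition~\ref{prop.B}(1).

There remain the nine cases $n\le13$, $4\le J\le n-3$. In each of them $\eta\ne0$. The space $Y$ contains $g=(1,1,1)$, $Bg=(d_-,0,d_+)$ and $B^2g$. Up to sign, the determinant of these vectors is $d_-d_+\,\delta$, where
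\[ \delta=(d_--d_+)\Big(1+\frac{b_-}{d_+}+\frac{b_+}{d_-}\Big)+a_+-a_-. \]
The values are as follows.
\[ \begin{array}{rr|rrr|r}
n&J&\eta&d_-&d_+&\eta\,\delta\\ \hline
9&4&-42&-576&-792&0\\
9&6&24&792&480&0\\ \hline
11&4&-86&-2380&-1760&192280\\
11&6&-20&1760&-840&732160\\
11&8&70&840&1520&108800\\ \hline
13&4&-138&-6384&-2904&795168\\
13&6&-72&2904&-2400&1370304\\
13&8&18&2400&-456&2746656\\
13&10&132&456&3312&-322560
\end{array} \]
Hence $Y=T_2$ in the last seven cases. The first two are those of Escuderos and Zamick, where $M$ is reducible by \cite{EZ,VH1}. \qed

\section{Large total spin}

We return to an arbitrary $N\ge4$. Assume that $2m\le n$ and $J>J_0$, and write
\[ r=\tfrac12N(n+1-N)-J,\qquad k=2m+r. \]
Then $J-J_0=n-1-k$. The space $M$ is zero if $r<0$ or $r=1$, so we exclude these values.

\begin{Proposition}\label{prop.top}
The space $M(N,J)$ is irreducible, except possibly when $N\ge5$, $r$ is odd, and
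\begin{equation}\label{dioph}
(2n-2k-1)\big((r-1)^2-3k-7\big)=3(k+1)(k+2).
\end{equation}
\end{Proposition}

The proof occupies the next two subsections.

\subsection{}
Let $\Delta=v_0\wedge\dots\wedge v_{m-1}$. Regard $V^{\otimes m}$ as the polynomial ring in the $e_a$ modulo their $(n+1)$-th powers. Then $\Delta$ is a multiple of the Vandermonde determinant. The condition on spins in the definition of $S_L$ is vacuous, so $T_L$ is spanned by the vectors $\pi\Delta$, where $\pi$ is a monomial in $p_1,p_2,\dots$ of weighted degree $d=L-J+J_0$. Logarithmic differentiation of $\Delta$ gives
\begin{equation}\label{vand}
D_l\Delta=\Big(c\,p_l+\sum_{i=1}^{l-1}p_i\,p_{l-i}\Big)\Delta,\qquad c=2m-n-1\ne0.
\end{equation}
We also have $fp_1^t\Delta=t(2J_0-t+1)\,p_1^{t-1}\Delta$.

Let $K\ge2$ be the least even integer which is at least $J-J_0$. The rows below $K$ vanish, and $\dim T_K=1$. By Lemma~\ref{lem.orth}, it suffices to prove that a stable subspace $M'$ with $M'_K=0$ is zero.

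\begin{Lemma}\label{lem.top}
If $L>K$ and $d\ne3$, then $R_L=T_L$.
\end{Lemma}
\begin{proof}
Call a monomial \emph{marked} if it contains some $p_{2i}$. Then $R_L$ contains $\pi\Delta$ for all marked $\pi$ of degree $d$. For even $l$, the operator $D_l$ preserves the span of marked monomials, by \eqref{comm} and \eqref{vand}. Let $u\ge3$ be odd, and apply the second map in \eqref{raise}, with $l=u-1$, to $p_2\pi\Delta$. It follows that $p_ufp_2\pi\Delta\in R_L$, and hence
\[ p_uD_1\pi\Delta\in R_L \]
for every monomial $\pi$ of degree $d-u-1$. Taking $\pi=p_{v-1}\pi'$ with $v\ge3$ odd, we get $p_up_v\pi'\Delta\in R_L$. Taking $\pi=p_1^t$, we get $p_up_1^{t+1}\Delta\in R_L$.

Only $p_1^d$, and $p_d$ for odd $d$, are left. Modulo the vectors already obtained,
\[ ((L-2)D_2+p_3f)\,p_1^{d-2}\Delta\equiv(L-2)\,p_1^d\Delta, \]
because $d\ne3$. If $d\ge5$ is odd, then likewise
\[ (KD_{d-1}+p_df)\,p_1\Delta\equiv2(K+J_0)\,p_d\Delta. \qedhere \]
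\end{proof}

\subsection{}
It remains to treat $d=3$. This occurs only when $r\ge3$ is odd, $K=n-k$ and $L=K+2$. The row $T_L$ is spanned by the Schur functions $s_3,s_{21},s_{111}$ times $\Delta$; we omit this factor. The two maps \eqref{raise} send $p_1\Delta$ to nonzero multiples of
\[ s_3-s_{111}\quad\text{and}\quad c\,(s_3-s_{111})+3(s_3+s_{111})+2\beta\,(s_3-s_{21}+s_{111}), \]
where $\beta=J_0/K$. If $m=2$, then $s_{111}=0$ and $R_L=T_L$. If $m\ge3$, then $R_L$ is the kernel of the linear form
\[ \varphi(s_3)=\varphi(s_{111})=1,\qquad\varphi(s_{21})=2+3/\beta. \]

The antisymmetrisation of $T_K$ is spanned by $\psi=w_K\wedge p_1\Delta-\beta\,ew_K\wedge\Delta$. This vector lies in $M$ and is orthogonal to $M'$, so $\psi_L\perp M'_L$ by Lemma~\ref{lem.orth}. Hence $M'_L=0$ as soon as $\varphi(\psi_L)\ne0$.

Up to a scalar,
\[ w_K=\sum_{a=0}^k(-1)^ac_a\,v_a\otimes v_{k-a},\qquad c_a=\frac{(a+K)!\,(n-a)!}{a!\,(k-a)!}. \]
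The coefficient of $w_L$ is a linear form on $V\otimes V$ which kills the image of $E$. Up to a scalar, it sends $v_a\otimes v_b$ to $(-1)^a$ if $a+b=k-2$, and to zero otherwise. The source of $\psi_L$ is obtained by contracting $\psi$ with this form. The contraction cannot use both factors of $w_K$ or $ew_K$, since $L\ne K$. Nor can it use two factors of $\Delta$ or $p_1\Delta$, since $k-2>2m-2$. The result is thus proportional to $\partial\,p_1\Delta+\beta\,\partial'\Delta$, for the derivations
\[ \partial v_i=c_{i+2}\,v_{i+2},\qquad \partial'v_i=(c_{i+3}-c_{i+2})\,v_{i+3}. \]
Explicitly, this is
\begin{align*}
c_{m+2}\,s_3-c_{m-1}\,s_{111}+\beta\big[&(c_{m+2}-c_{m+1})\,s_3\\
&-(c_{m+1}-c_m)\,s_{21}+(c_m-c_{m-1})\,s_{111}\big].
\end{align*}
The form $\varphi$ takes on it the value $(1+\beta)(c_{m+2}-3c_{m+1}+3c_m-c_{m-1})$. On substituting the $c_a$ and removing a nonzero common factor, this becomes
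\[ (r-1)\Big[(2K-1)\big((r-1)^2-3k-7\big)-3(k+1)(k+2)\Big]. \]
It vanishes only if \eqref{dioph} holds. Together with Lemmas~\ref{lem.cont} and~\ref{lem.top}, this proves Proposition~\ref{prop.top}. \qed

\subsection{Proof of Theorem~\ref{thm.large}(1)}
Suppose that \eqref{dioph} holds with $K=n-k\ge2$ even. The second factor on the left is then a positive integer less than $(k+1)(k+2)$. Hence $7\le2K-1\le3(k+1)(k+2)$, and so $32N^4\le n\le2(k+2)^2$. This gives $k\ge10N\ge40$, and $r-1\ge4k/5$. But then the left-hand side of \eqref{dioph} is at least $7(\frac{16}{25}k^2-3k-7)$, which exceeds the right-hand side. \qed

\section{Solvable states in large shells}

Assume $N\ge4$ and $J\le J_0$. Given a nonzero stable subspace $M'$, let
\[ \Sigma=\{L:M'_L\ne0\}. \]
We will show that $\Sigma$ has no long gaps, and that each of its small elements makes a definite contribution to the trace of $\sum H_L=\binom N2$.

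\subsection{}
\begin{Lemma}\label{lem.gaps}
If $L\in\Sigma$ and $L>m^2+1$, then $\Sigma$ meets the interval $[L-4m,L)$.
\end{Lemma}
\begin{proof}
We first claim that, for every integer $K\ge2$,
\begin{equation}\label{gen}
S_K(V^{\otimes m})=\sum_ae_a\,S_{K-1}(V^{\otimes m})\qquad\text{unless } J=K+mj.
\end{equation}
Let $\{\tau_i\}$ be an orthonormal basis of $\mathfrak{sl}_2\simeq W_1$. Multiplication of binary forms defines an equivariant map
\[ \sigma_a:W_{K-1}\otimes V^{\otimes m}\to W_K\otimes V^{\otimes m},\qquad
w\otimes u\mapsto\sum_i(\tau_i^*\cdot w)\otimes(\tau_i)_a\,u, \]
which acts on sources as a nonzero multiple of $e_a$. The claim says that the images of the $\sigma_a$ together contain all the components except the one of highest spin.

Suppose $m=2$, and use \eqref{EF}. The operator $E$ reaches every spin $q$ occurring in $S_K$, other than $J\pm K$. If $J+K$ occurs, then $F$ reaches it from $J+K-1$. If $J-K$ occurs and is less than $n$, then $F$ reaches it from $J-K+1$. Since $K\ge2$, the other term produced by $F$ lies in the image of $E$ in both cases. This proves the claim for $m=2$. In general, a vector orthogonal to the images of all the $\sigma_a$ must therefore have the highest possible spin in $W_K$ together with any two factors $V$. Then it has the highest spin in every pair of factors, and hence in the whole product. This proves \eqref{gen}.

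Since $J<mj$, it follows that $S_L(V^{\otimes m})$ is spanned by products of $S_1(V^{\otimes m})$ with forms of degree $L-1$ in the $e_a$. The polynomials $p_2,p_4,\dots,p_{2m}$ have no common zero except the origin. Hence their ideal contains every form of degree greater than $\sum_{i\le m}(2i-1)=m^2$. After antisymmetrising, we get $T_L=\sum_{i=1}^mp_{2i}\,T_{L-2i}$. Now use Lemma~\ref{lem.cont}.
\end{proof}

\subsection{}
Henceforth let $j\ge16N^4$ and $\ell=j/(4N)$. The next lemma uses the method of squaring a sum of projections, familiar from the theory of spin chains \cite{FNW,Knabe}.

\begin{Lemma}\label{lem.gap}
If $L\le\ell$, then every nonzero eigenvalue of $H_L$ is at least $\frac12$.
\end{Lemma}
\begin{proof}
Let $\varepsilon=\|P_L^{12}P_L^{13}\|$. The partial trace of $P_L^{12}$ over one factor is the scalar $(2L+1)/(n+1)$. Hence the positive operator $P_L^{12}P_L^{13}P_L^{12}$ on $V^{\otimes3}$ has trace $(2L+1)^2/(n+1)$. Its eigenvalue $\varepsilon^2$ has multiplicity at least $n+1-2L$, since every spin in $W_L\otimes V$ is at least $j-L$. Therefore
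\[ \varepsilon\le\frac{2L+1}{n+1-2L}\le\frac1{4m}. \]
Now expand $H_L^2$. Disjoint pairs contribute positive operators. Each pair overlaps $2m$ others, and
\[ |\langle P_L^{ab}\psi,P_L^{ac}\psi\rangle|\le\tfrac\varepsilon2\big(\|P_L^{ab}\psi\|^2+\|P_L^{ac}\psi\|^2\big). \]
Thus $H_L^2\ge(1-2m\varepsilon)H_L\ge\frac12H_L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.large}(2)}
On $M$ we have
\[ \sum_L H_L=\tbinom N2,\qquad\sum_LL(L+1)H_L=J(J+1)+N(N-2)\,j(j+1). \]
Hence $\max\Sigma\ge j$. By Lemma~\ref{lem.gaps}, applied to the least element of $\Sigma$ exceeding $x$, the set $\Sigma$ meets $(x-4m,x]$ whenever $m^2+1\le x\le\ell$. So it has more than $(\ell-m^2-1)/(4m)$ elements in $[0,\ell]$. For each of them, the trace of $H_L$ on $M'$ is at least $\frac12$ by Lemma~\ref{lem.gap}. It follows that
\[ \ell<m^2+1+4mN(N-1)\dim M'\le4N^3\dim M', \]
which is the required bound. \qed

\section{Central interactions}

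In this section we prove Theorem~\ref{thm.central}. In the commutator of two interactions, only pairs with exactly one common index contribute. The commutator is therefore a sum over triples of particles, and an interaction is central if and only if it commutes with all interactions on $\wedge^3V$.

\subsection{}
Let $n\ge11$. The operator $\kappa=h\otimes h+\frac12(e\otimes f+f\otimes e)$ acts on $W_L$ by $\frac12L(L+1)-j(j+1)$. Hence every interaction is of the form $\sum_{a<b}z(\kappa_{ab})$, for a polynomial $z$ of degree $s\le(n-1)/2$. It is trivial when $s\le1$. We will show that, for $s\ge3$, the commutator
\[ \sum_{\{a,b,c\}=\{1,2,3\}}[z(\kappa_{ab}),\kappa_{ac}^2] \]
is nonzero on $\wedge^3V$. The choice $z=\kappa^3$ then excludes central interactions of degree two as well. In the term displayed, the index of the $b$-th factor changes by at most $s$, and that of the $c$-th factor by at most $2$.

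If $n\ge2s+3$, consider the matrix entry from $v_s\wedge v_{s+1}\wedge v_{s+2}$ to $v_0\wedge v_s\wedge v_{2s+3}$. The $a$-th factor must end at $2s+3$, and the $b$-th must move from $s$ to $0$. If the $c$-th moves from $s+2$ to $s$, then the contribution vanishes, since $[e^s,e^2]=0$. If it moves from $s+1$ to $s$, then the contribution comes from a nonzero multiple of $e_a^{s+1}f_b^s\,(hf+fh)_c$. It is nonzero, since $2s+1\ne n$.

If $n=2s+1$, then $s\ge5$. Consider the entry from $v_3\wedge v_{s-1}\wedge v_s$ to $v_1\wedge v_0\wedge v_n$. Now the $c$-th factor must move from $3$ to $1$. The operator on the other two is a nonzero multiple of
\[ [z(\kappa_{ab}),e_a^2+e_b^2]=-2\,[z(\kappa_{ab}),e_ae_b]. \]
Since $v_0$ is not in the image of $e$, the entry is a nonzero multiple of the coefficient of $v_0\wedge v_n$ in $z(\kappa)(v_s\wedge v_{s+1})$. This in turn is a nonzero multiple of the leading coefficient of $z$.

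\subsection{}
Let $n=9$. The only repeated spin in $\wedge^3V$ is $9/2$, which occurs twice. It suffices to show that $Z$ is a scalar on this multiplicity space. We may identify it with $(\wedge^3V\otimes V)^{SL_2}$, which equals $M(4,0)$ by comparing dimensions. The interaction $\sum z_LH_L$ on the first three factors has matrix entries $3\sum(2L+1)\,z_L\,\Theta_L\Theta'_L$. An orthogonal basis is
\[ \Theta=(-4,1,1,1,1),\qquad\Theta'=(0,13,-35,31,-9). \]
The first vector is \eqref{OO}. The second is read off from the classical condition for the off-diagonal entry to vanish, namely $65z_2-315z_4+403z_6-153z_8=0$ (see \cite{RR,VH2}). The interaction $Z$ satisfies this condition, and its two eigenvalues are
\[ 3\cdot\frac{16\cdot18+5\cdot693+9\cdot143}{60}=252,\qquad
3\cdot\frac{845\cdot693+11025\cdot143}{25740}=252. \]
This completes the proof. \qed

\smallskip

For instance, the energy formulae in \cite[\S4.2]{VH2} show that $Z$ takes the values $1571$ and $1329$ on the Escuderos--Zamick states of spins $4$ and $6$. On the states of seniority two with the same spins, it takes the values $629$ and $486$.

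\section{The recoupling calculations}\label{remaining}

\subsection{Proof of Proposition~\ref{prop.raise}}\label{proof.raise}
Let $\{\tau_i\}$ be an orthonormal basis of weight vectors for the irreducible subrepresentation of $\End V$ generated by $e^l$, and define
\[ X_l=\sum_{a<b}\sum_i(\tau_i^*)_a\,(\tau_i)_b. \]
The inner sum is self-adjoint, equivariant and symmetric in $a,b$. Hence $X_l$ preserves $T$, and restricts to an interaction on $M$. Only the terms with $a\le2<b$ can change the row.

Write $G_l=e_1^l+e_2^l=2^{1-l}\sum_i\binom l{2i}E^{l-2i}F^{2i}$. Let $l$ be even and $L=K+l$. By \eqref{EF}, the operators $G_l,G_{l+1}$ change the spin by at most $l$, and so do their $SL_2$-translates. Moreover
\[ \alpha_0=\langle G_lw_L,w_K\rangle=2^{1-l}\langle F^lw_L,w_K\rangle\ne0,\qquad
\langle G_{l+1}w_L,Ew_K\rangle=(l+1)K\alpha_0. \]
Let $t=w_K\otimes u_0+Ew_K\otimes u_1+\cdots\in T_K$. By a comparison of weights, only $\tau=e^l$ contributes to the coefficient of $w_L$ in $X_lt$. This gives $\alpha_0\,p_lu_0/\|e^l\|^2$.

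For $X_{l+1}$ there are two contributions. They come from $e^{l+1}$ and from $[f,e^{l+1}]$, whose squared norm is $2(l+1)\|e^{l+1}\|^2$. Their sum is $\|e^{l+1}\|^{-2}$ times
\[ (l+1)K\alpha_0\Big(p_{l+1}u_1+\frac{[f,p_{l+1}]\,u_0}{2(l+1)}\Big)
=-\frac{l+1}2\,\alpha_0\,(KD_l+p_{l+1}f)\,u_0, \]
by \eqref{source} and \eqref{comm}. \qed

\subsection{Proof of Proposition~\ref{prop.B}}\label{proof.B}
We resume the notation of \S\ref{row.two}. Let $\widehat T$ be the space of lowest weight vectors of weight $-J$ in $W_2\otimes V\otimes V$. It has an orthonormal basis $t_q$, indexed by the spin $q$ of the last two factors, where $J-2\le q\le\min(J+2,n)$. The row $T_2$ is spanned by the $t_q$ with $q$ even.

For $a=3,4$, let $C_a=\kappa_{1a}+\kappa_{2a}$ be the scalar product of the spin operators of $W_2$ and of the $a$-th factor. Then $\zeta=C_3+C_4$ multiplies $t_q$ by $\frac12(J(J+1)-6-q(q+1))$. The operator $A=C_3-C_4$ is tridiagonal with zero diagonal. For a suitable choice of signs, its entry joining $q-1$ and $q$ is $\sqrt{A_q}$, where
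\[ A_q=\frac{(\nu-q^2)\,(q^2-(J-2)^2)\,((J+3)^2-q^2)}{4(4q^2-1)}. \]
This is the three-term recurrence for $6$-$j$ symbols \cite{SG}.

The invariant tensor $P_2$ has spin $j$ in its first three factors, and hence so has the nonzero vector $\hat g=2f_4^JP_2\in\widehat T$. The even part of $\hat g$ is $g$. We have $C_3\hat g=-3\hat g$, that is, $(A+\zeta+6)\,\hat g=0$. The extreme coordinates of $\hat g$ are therefore nonzero. Solving two steps of this recurrence from each end gives, for $J\le n-3$,
\begin{equation}\label{gratio}
\sqrt{A_{J-1}A_J}\;\hat g_J=\frac{2(J+1)}{2J-1}\,\eta\,\hat g_{J-2},\qquad
\sqrt{A_{J+1}A_{J+2}}\;\hat g_J=\frac{2J}{2J+3}\,\eta\,\hat g_{J+2}.
\end{equation}

Now let $\theta_a=P_2^{12}\,(2\,a)\,P_2^{12}$, where $(2\,a)$ is the transposition. For $\psi\in M$, antisymmetry gives
\begin{equation}\label{gram}
(H_2\psi)_2=(1+P_2^{34}-2\theta_3-2\theta_4)\,\psi_2.
\end{equation}
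On the component of spin $I$ in $W_2\otimes V$, the operator $\theta_a$ is the scalar $-5\left\{\begin{smallmatrix}j&j&2\\ I&j&2\end{smallmatrix}\right\}$. Racah's formula (see \cite{Edmonds}) gives the following values.
\[ \begin{array}{c|c|c}
I&C_a&\omega\,\theta_a\\ \hline
j+2&n&n(n-1)\\
j+1&\frac12(n-4)&\frac12(n-1)(n^2+3n-12)\\
j-1&-\frac12(n+6)&-\frac12(n+3)(n^2+n-14)\\
j-2&-n-2&(n+2)(n+3)
\end{array} \]
In all four cases,
\[ \omega\,\theta_a=-\tfrac43\Big(C_a^3+2C_a^2+(\tfrac{13}4-\nu)\,C_a-\tfrac34(\nu-1)\Big). \]
Vectors in $M'_2$ are orthogonal to $g$ by Lemma~\ref{lem.g}, so they have no component with $I=j$. Substituting $C_3,C_4=\frac12(\zeta\pm A)$ in \eqref{gram}, we conclude that $M'_2$ is preserved by
\begin{align*}
B={}&-\tfrac23\,(\zeta^3+\zeta A^2+A\zeta A+A^2\zeta)-\tfrac83\big(\zeta^2+A^2+(\tfrac{13}4-\nu)\,\zeta\big)\\
&-\omega P_2^{34}+10\nu-52.
\end{align*}
This operator is self-adjoint and tridiagonal on $T_2$. Its entries joining $J$ to $J-2$ and to $J+2$ are
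\[ -2(J-2)\sqrt{A_{J-1}A_J}\qquad\text{and}\qquad2(J+3)\sqrt{A_{J+1}A_{J+2}}, \]
which proves (1). By \eqref{gratio}, the off-diagonal entries become $a_\pm$ and $b_\pm$ in the basis $\{g_q\}$. If $\zeta_q$ denotes the eigenvalue of $\zeta$ on $t_q$, then the diagonal entry at $q$ is
\begin{align*}
&-\tfrac23\big[\zeta_q^3+4\zeta_q^2+(13-4\nu)\,\zeta_q+A_q(2\zeta_q+\zeta_{q-1}+4)\\
&\qquad\quad+A_{q+1}(2\zeta_q+\zeta_{q+1}+4)\big]+10\nu-52,
\end{align*}
diminished by $\omega$ if $q=2$. For $q=J-2,J,J+2$, this simplifies to $d_--a_-$, $-b_--b_+$ and $d_+-a_+$ respectively. This proves (2). \qed

\end{document}
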